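# Gal's formula from the Mayer–Vietoris sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Gal's product formula for the Euler characteristics of the configuration spaces of a finite complex. A Mayer–Vietoris argument factors the generating function into one term for each cell. The factorization then determines its own terms, because a cube is homeomorphic to two cubes placed side by side.

## 1. The theorem and its earlier proofs

For a space $X$, put
$$C_n(X)=\{(x_1,\dots,x_n)\in X^n: x_i\ne x_j\text{ for }i\ne j\},\qquad e_X(t)=\sum_{n\ge0}\chi(C_n(X))\,\frac{t^n}{n!}.$$
Here $C_0(X)$ is a point, and $\chi$ is the ordinary Euler characteristic, computed with rational singular homology. We say that a space has *finite type* if its total rational homology is finite-dimensional.

A *complex* means a finite polyhedral complex whose cells are products of simplices. This class contains the finite simplicial complexes, is closed under products, and is the class allowed in [3]. Cells are closed and nonempty. A cell $\sigma$ has dimension $d_\sigma$, relative interior $\sigma^\circ$, boundary $\partial\sigma=\sigma\setminus\sigma^\circ$, and normal link $L_\sigma$.

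**Theorem** (Gal [3, Theorem 2]). *For every complex $X$, the spaces $C_n(X)$ have finite type, and*
$$e_X(t)=\prod_\sigma\Bigl(1+(-1)^{d_\sigma}\bigl(1-\chi(L_\sigma)\bigr)t\Bigr)^{(-1)^{d_\sigma}},$$
*where $\sigma$ runs over the cells of $X$.*

### Earlier proofs

I know of three.

* **Gal** [3] studies the projection onto the first particle. Two families of deformation retractions, applied skeleton by skeleton, give a recursion. He deduces that $e_X$ is invariant under cut-and-paste surgery, proves a formula for cones, and solves a differential equation. See also Farber's account [2, Chapter 2].
* **Baryshnikov** [1] treats more general collision rules. As described in [5], his argument fattens the diagonals and cubulates the space.
* **Hainaut** [5] gives the most direct of the three, for stratified spaces. He expresses $\chi(C_n(X))$ as a compactly supported Euler characteristic with coefficients in the dualizing complex, and adds over strata. This uses Verdier duality, the constructibility of the dualizing complex and its compatibility with products, a hypercohomology spectral sequence, and Poincaré duality with local coefficients. The factors are evaluated by Getzler's formula for compact supports, proved there by Stirling inversion.

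### What is new

The contribution of this note is the proof. Its only inputs from algebraic topology are homotopy invariance, the rule $\chi(P\times Q)=\chi(P)\chi(Q)$ for spaces of finite type, and the following consequence of the Mayer–Vietoris sequence.

> **(MV)** Let $P,Q$ be open subsets of a space, both of finite type. If one of $P\cup Q$ and $P\cap Q$ has finite type, so does the other, and $\chi(P\cup Q)=\chi(P)+\chi(Q)-\chi(P\cap Q)$.

The difficulty in the theorem is that $\chi$ is not additive over strata. We observe that, for an open subset of a complex, $\chi$ becomes additive over the open cells once they are given Gal's weights $1-\chi(L_\sigma)$. Since $C_n(X)$ is open in $X^n$, the diagonals never have to be triangulated, thickened or stratified.

The proof uses no sheaves, duality, compact supports, fibrations, surgery or differential equations. It does not assume the answer for Euclidean space, and it includes the finiteness assertion. It occupies Section 2. I do not claim the additional generality of [1] and [5].

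Several ingredients have precedents. The weighted count is Möbius inversion in the sense of Rota [7], and identity (2) below says that the weights form a *weighting* of the face poset in the sense of Leinster [6]. The multinomial count in Step 2 is the usual one, also used in [3] and [5]. The halving of a cell in Step 3 is used for the compactly supported Euler characteristic by Gusein-Zade [4, proof of Theorem 2].

## 2. The proof

The link $L_\sigma$ has one cell of dimension $d_\tau-d_\sigma-1$ for each cell $\tau\supsetneq\sigma$. Therefore
$$\mu(\sigma):=1-\chi(L_\sigma)=\sum_{\tau\supseteq\sigma}(-1)^{d_\tau-d_\sigma}.$$
This expression shows that, in a product of complexes,
$$\mu(\sigma\times\sigma')=\mu(\sigma)\mu(\sigma').\tag{1}$$
For cells $\rho\subseteq\tau$, the cells between them form a Boolean lattice of rank $d_\tau-d_\rho$. So the inner sum below vanishes unless $\tau=\rho$, and for every cell $\rho$ we have
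$$\sum_{\sigma\supseteq\rho}\mu(\sigma)=\sum_{\tau\supseteq\rho}\ \sum_{\rho\subseteq\sigma\subseteq\tau}(-1)^{d_\tau-d_\sigma}=1.\tag{2}$$

### Step 1. Weighted additivity

**Lemma.** *Let $U$ be an open subset of a complex $Y$. If $U\cap c^\circ$ has finite type for every cell $c$, then so does $U$, and*
$$\chi(U)=\sum_c\mu(c)\,\chi(U\cap c^\circ).$$

*Proof.* Write $U_S=U\cap S$. Let $A$ be a nonempty subcomplex, let $c$ be a maximal cell of $A$, and put $A'=A\setminus c^\circ$.

Identify $c$ with a closed unit ball centred at $0$. For $x\in U_{\partial c}$, let $\delta(x)\in(0,1]$ be the distance from $x$ to the closed set $\{0\}\cup(c\setminus U)$. Since $\delta$ is continuous, the collar
$$N=\{rx:\ x\in U_{\partial c},\ 1-\delta(x)<r\le1\}$$
is open in $c$. It contains $U_{\partial c}$ and lies in $U$. (If $c$ is a vertex, $N$ is empty.)

Thus $U_A$ is the union of its two open subsets
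$$U_{c^\circ}\qquad\text{and}\qquad U_{A'}\cup N=U_A\setminus(c\setminus N).$$
The second deformation retracts onto $U_{A'}$ by increasing $r$ to $1$. Their intersection is homeomorphic to $U_{\partial c}\times(0,1)$.

Both $A'$ and $\partial c$ have fewer cells than $A$. By (MV) and induction on the number of cells, $U_A$ has finite type and
$$\chi(U_A)=\chi(U_{A'})+w(c),\qquad\text{where } w(c):=\chi(U_{c^\circ})-\chi(U_{\partial c}).$$
Hence $\chi(U_A)=\sum_{b\subseteq A}w(b)$ for every subcomplex $A$, where $b$ runs over the cells of $A$. Taking $A=\partial c$ and adding $w(c)$ gives $\chi(U_{c^\circ})=\sum_{b\subseteq c}w(b)$. Finally, by (2),
$$\sum_c\mu(c)\chi(U_{c^\circ})=\sum_b w(b)\sum_{c\supseteq b}\mu(c)=\sum_b w(b)=\chi(U).\qquad\square$$

### Step 2. One factor for each cell

First, $C_k(\mathbb R^d)$ has finite type. In fact, so does the complement of any finite union of linear subspaces $V_1,\dots,V_m$ of a Euclidean space. For $m\le1$, the complement is empty, contractible, or homotopy equivalent to a sphere. For $m\ge2$, it is $P\cap Q$, where $P$ is the complement of $V_1\cup\dots\cup V_{m-1}$ and $Q$ is the complement of $V_m$. Since $P\cup Q$ is the complement of the $m-1$ subspaces $V_i\cap V_m$ with $i<m$, induction and (MV) apply. We may therefore define
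$$E_d(t)=e_{\mathbb R^d}(t).$$

Now take $Y=X^n$ and $U=C_n(X)$. Consider a cell $c=\sigma_1\times\dots\times\sigma_n$ in which each cell $\sigma$ of $X$ occurs $n_\sigma$ times. Particles in different open cells cannot coincide. Together with (1), this gives
$$U\cap c^\circ\cong\prod_\sigma C_{n_\sigma}(\mathbb R^{d_\sigma}),\qquad \mu(c)=\prod_\sigma\mu(\sigma)^{n_\sigma},$$
with the convention $0^0=1$. There are $n!/\prod_\sigma n_\sigma!$ cells with these multiplicities. By the Lemma, $C_n(X)$ has finite type and
$$\frac{\chi(C_n(X))}{n!}=\sum_{\sum n_\sigma=n}\ \prod_\sigma\frac{\mu(\sigma)^{n_\sigma}\,\chi\bigl(C_{n_\sigma}(\mathbb R^{d_\sigma})\bigr)}{n_\sigma!}.$$
Equivalently,
$$e_X(t)=\prod_\sigma E_{d_\sigma}\bigl(\mu(\sigma)\,t\bigr).\tag{3}$$

### Step 3. One cube equals two cubes

Let $I=[0,1]$ have one edge, and let $J=[0,2]$ have two edges. In both complexes, edges have weight $1$ and endpoints have weight $0$. The midpoint of $J$ has weight $-1$.

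Let $d\ge1$. By (1), the only cell of $I^d$ with nonzero weight is the top cell, of weight $1$. In $J\times I^{d-1}$, the two top cells have weight $1$, their common facet has weight $-1$, and all other cells have weight $0$. Cells of weight $0$ contribute the factor $1$ to (3). The two complexes are homeomorphic, so
$$E_d(t)=E_d(t)^2\,E_{d-1}(-t).$$
These series have constant term $1$, so $E_d(t)=E_{d-1}(-t)^{-1}$. A point holds at most one particle, so $E_0(t)=1+t$. Hence
$$E_d(t)=\bigl(1+(-1)^dt\bigr)^{(-1)^d}.$$
Substituting this into (3) proves the Theorem. $\blacksquare$

## 3. Gal's recursion as a corollary

The recursion on which Gal's proof rests [3, Theorem 1] was not used above. It is the Leibniz rule applied to (3).

**Corollary.** *Let $\langle\sigma\rangle$ be a small open conical neighbourhood in $X$ of the centre $p_\sigma$ of $\sigma$. For $n\ge1$,*
$$\chi(C_n(X))=\sum_\sigma\mu(\sigma)\,\chi\bigl(C_{n-1}(X\setminus\langle\sigma\rangle)\bigr).$$

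*Proof.* Translating the first particle to the origin gives
$$C_{k+1}(\mathbb R^d)\cong\mathbb R^d\times C_k(\mathbb R^d\setminus\{0\}).$$
So the last factor has finite type, and $e_{\mathbb R^d\setminus\{0\}}=E_d'$. Repeating Step 2 with the open set $U=C_n(X\setminus\{p_\sigma\})$ gives
$$e_{X\setminus\{p_\sigma\}}(t)=E_{d_\sigma}'\bigl(\mu(\sigma)t\bigr)\prod_{\tau\ne\sigma}E_{d_\tau}\bigl(\mu(\tau)t\bigr).$$
Differentiating (3) therefore yields $e_X'=\sum_\sigma\mu(\sigma)\,e_{X\setminus\{p_\sigma\}}$.

It remains to replace the point by its neighbourhood. Take a larger closed conical neighbourhood with radial coordinate $r\in[0,2]$, such that $\langle\sigma\rangle=\{r<1\}$. For $0\le s\le1$, extend the map $r\mapsto r+s(1-r/2)$ by the identity outside this cone. This gives a homotopy of injective self-maps of $X\setminus\{p_\sigma\}$. It starts at the identity, maps $X\setminus\langle\sigma\rangle$ into itself throughout, and ends with image in that subspace. Applied to all particles at once, it shows that the two spaces have homotopy equivalent configuration spaces. $\square$
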